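\documentclass[11pt]{amsproc}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sph}{S}
\DeclareMathOperator{\HR}{HR}
\DeclareMathOperator{\HRC}{HRC}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Highly regular expanders with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(a_0,\dots,a_{n-1})$-regular if each of its cliques of size $i$ has exactly $a_{i-1}$ common neighbours, for $1\le i\le n$. Conder, Lubotzky, Schillewaert and Thilmany obtained expanders of this kind from Coxeter groups, and asked which tuples of degrees occur. A necessary condition is that $l!$ divides every product of $l$ consecutive degrees.

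We prove that this condition is sufficient, for every $n$, as soon as each degree is large in terms of the next. The graphs can be taken to be expanders, of any large order that divisibility allows, and with connected links whenever $a_{n-1}\ge2$. They are assembled from finitely many pieces, and the degrees are adjusted one at a time by merging links.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{sphere} $\Sph_X(\rho)$ around a clique $\rho$ of a graph $X$ is the subgraph induced on the common neighbours of $\rho$. In particular $\Sph_X(\emptyset)=X$. Given positive integers $\ba=(a_0,\dots,a_{n-1})$, the graph $X$ is \emph{$\ba$-regular}, or \emph{highly regular of level $n$}, if the sphere around every clique of size $i$ has $a_{i-1}$ vertices, for $1\le i\le n$. It is \emph{$\ba$-connected regular} if, in addition, the spheres around all cliques of size at most $n-1$ are connected. A finite graph is an \emph{$\epsilon$-expander} if at least $\epsilon|A|$ edges leave every set $A$ of at most half its vertices.

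Chapman, Linial and Peled \cite{CLP} constructed connected regular expanders of level $2$. The main theorem of Conder, Lubotzky, Schillewaert and Thilmany \cite{CLST} provides $\ba$-regular expanders whenever $\ba$ is the regularity of a Wythoffian polytope of indefinite type with finite vertex links. It yields connected regular expanders for infinitely many tuples of level $3$ and two of level $4$, and expanders of every level with some disconnected spheres. Friedgut and Iluz \cite{FI} reached every level with connected spheres, by symmetrising coset complexes.

In these constructions the degrees are dictated by an underlying symmetric object. Problems A and B of \cite{CLST} ask which degrees are possible. They concern the set $\HR(n)$ of tuples realised by a connected graph, the set $\HR_\infty(n)$ of those realised by infinitely many, the set $\HR_{\exp}(n)$ of those realised by an infinite family of expanders, and the analogous sets $\HRC(n)$, $\HRC_\infty(n)$, $\HRC_{\exp}(n)$ for connected regularity. Problem A asks whether these six sets differ, and Problem B asks for their description.

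Call a sequence of positive integers \emph{admissible} if, for every $l$, each product of $l$ consecutive terms is divisible by $l!$. Counting cliques inside spheres shows that the degrees of a highly regular graph are admissible, as noted in \cite{CLST}. If the graph has $N$ vertices, then $(N,a_0,\dots,a_{n-1})$ is admissible too. We show that for rapidly decreasing degrees there is no other obstruction.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a function $f\colon\N\to\N$ with the following property. Let $\ba=(a_0,\dots,a_{n-1})$ be admissible, with
\begin{equation}\label{eq:growth}
a_i\ge f(a_{i+1})\qquad(0\le i\le n-2).
\end{equation}
Then there is $\epsilon>0$ such that, for every sufficiently large $N$ with $(N,a_0,\dots,a_{n-1})$ admissible, there is an $\ba$-regular $\epsilon$-expander $X$ on exactly $N$ vertices in which all spheres around cliques of size at most $n-2$ are connected. If $a_{n-1}\ge2$, then $X$ can be taken $\ba$-connected regular.
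\end{theorem}

The last degree is arbitrary. When $a_{n-1}=1$, the sphere around a clique of size $n-1$ is a perfect matching on $a_{n-2}>2$ vertices, so it cannot be connected. The theorem therefore settles both problems in the range \eqref{eq:growth}.

\begin{corollary}\label{cor:sets}
A tuple satisfying \eqref{eq:growth} belongs to any one of $\HR(n)$, $\HR_\infty(n)$, $\HR_{\exp}(n)$ if and only if it is admissible. It belongs to any one of $\HRC(n)$, $\HRC_\infty(n)$, $\HRC_{\exp}(n)$ if and only if it is admissible and $a_{n-1}\ge2$.
\end{corollary}

For example, if $a\gg b\gg c\ge2$, then $(a,b,c)$-connected regular expanders exist precisely when $ab$ and $bc$ are even and $6\mid abc$. Some growth hypothesis is needed: the pair $(7,4)$ is admissible, but no graph realises it \cite{Zel}.

We give no estimate for $f$, so we do not recover small tuples such as $(120,12,5,2)$ from \cite{CLST}. Our graphs need not be vertex-transitive, and we do not claim for their spheres the strong spectral bounds of \cite{FI}.

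Theorem \ref{thm:main} is analogous to Keevash's existence theorem for designs \cite{Kee}, and its arithmetic input is likewise the theorem of Graver--Jurkat \cite{GJ} and Wilson \cite{Wil}. Here, however, the complexes have bounded degree, and every clique of the graph must be counted. To avoid unwanted cliques we use finite covers of gluing patterns, an idea of Hodkinson and Otto \cite{HO,Otto} developed further by Auinger, Bitterlich and Otto \cite{ABO}. The way we join patterns resembles the composition of coset diagrams used by Higman and Conder \cite{Con}.

\subsection{Outline}
In \S\ref{sec:div} we express admissibility in terms of a lattice. In \S\ref{sec:patterns} we show how to glue graphs without creating cliques, using covers of prime power degree so that no divisibility information is lost.

The proof is a descending induction, set up in \S\ref{sec:scheme}. At stage $s$, the spheres around cliques of size greater than $s$ are already correct. In \S\ref{sec:caps} we build a device which merges the spheres around several cliques of size $s$, leaving the sizes of the other spheres at this level and above unchanged. In \S\ref{sec:merge} we use it to prescribe $a_{s-1}$. One stage of the case $a_{n-1}=2$ needs a different device, given in \S\ref{sec:cycles}. Expansion is obtained last, in \S\ref{sec:end}.

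\section{Regularity and divisibility}\label{sec:div}

\subsection{Counting chambers}\label{subsec:count}
Fix $n\ge2$, and put $r=n+1$ and $a_{-1}=N$. A \emph{$j$-clique} has $j$ vertices, and a \emph{chamber} is an $r$-clique. Set
\[
t_j=\frac{a_{j-1}a_j\cdots a_{n-1}}{(r-j)!}\qquad(0\le j\le r),
\]
so that $t_r=1$ and $(r-j)t_j/t_{j+1}=a_{j-1}$. By double counting, a graph in which every $j$-clique lies in exactly $t_j$ chambers, for $0\le j\le r$, is $\ba$-regular on $N$ vertices. If $(a_{j-1},\dots,a_{n-1})$ is admissible, then $t_j,\dots,t_r$ are integers and
\begin{equation}\label{eq:div}
\binom{r-i}{l-i}\frac{t_i}{t_l}=\frac{a_{i-1}\cdots a_{l-2}}{(l-i)!}\in\Z\qquad(j\le i\le l\le r).
\end{equation}

\subsection{The lattice of divisible vectors}
For a finitely supported integer function $x$ on the $l$-subsets of $\N$, write $\deg_x(I)=\sum_{J\supseteq I}x(J)$. Let $D_j$ be the group of integer functions $x$ on the $r$-subsets of $[2r]=\{1,\dots,2r\}$ such that $t_{|I|}$ divides $\deg_x(I)$ whenever $j\le|I|\le r$.

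We use the following case of the theorem of \cite{GJ,Wil}. Let $z$ be an integer function on the $l$-subsets of a set of size at least $2l+1$, and suppose that $l+1-|I|$ divides $\deg_z(I)$ whenever $|I|\le l$. Then $z=\deg_y$ for some integer function $y$ on the $(l+1)$-subsets.

\begin{lemma}\label{lem:lattice}
Let $0\le j<r$. If $(a_{j-1},\dots,a_{n-1})$ is admissible, then $\deg_x(S)=t_j$ for some $x\in D_j$ and some $j$-set $S$.
\end{lemma}
\begin{proof}
We construct functions $y_l$ on the $l$-subsets of $[2r]$, with $y_l=0$ for $l<j$ and $t_l\mid y_l$ for $l\ge j$, such that
\[
\deg_{y_l}(I)=\binom{r-i}{l-i}y_i(I)\qquad(i=|I|\le l).
\]
Take $j$ disjoint ordered pairs. Let $y_j$ be $\pm t_j$ on their transversals, according to the parity of the number of second entries used, and $0$ elsewhere. Given $y_l$, put $z=(r-l)y_l/t_{l+1}$. Then
\[
\deg_z(I)=(l+1-i)\binom{r-i}{l+1-i}\frac{y_i(I)}{t_{l+1}},
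\]
which is an integer multiple of $l+1-i$ by \eqref{eq:div}. So $z=\deg_y$ for some $y$, and $y_{l+1}=t_{l+1}y$ has the required degrees. Finally take $x=y_r$.
\end{proof}

\section{Patterns and their realisations}\label{sec:patterns}

\subsection{Pieces, patterns and faces}
A \emph{piece} is a finite graph with no $(r+1)$-clique, together with a list of induced subgraphs containing no chamber, called its \emph{walls}. Pieces are coloured by positive integers, injectively on every clique and on every wall. The \emph{chamber vector} $\chi(P)$ of a piece counts its chambers by their sets of colours. We extend $\chi$ additively to collections of pieces.

A \emph{pattern} $\Gamma$ is a finite multigraph with a piece at each node, in which every edge glues two walls of the pieces at its ends by a colour-preserving isomorphism. Each wall is used at most once. Unused walls are \emph{free}, and $\Gamma$ is \emph{closed} if there are none. Performing all the gluings gives the \emph{realisation} $|\Gamma|$. A finite cover of a pattern is again a pattern.

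Consider the pairs formed by a node and a clique of its piece. Join two such pairs for each edge of $\Gamma$ which glues the one clique to the other. The components of this multigraph are the \emph{faces} of $\Gamma$. The cliques in a face all have the same size and colours, which we call the size and colours of the face. Since walls are coloured injectively, \emph{every face maps to $\Gamma$ injectively on edges}. The faces of size $0$ are the components of $\Gamma$. Those of size $1$ correspond to the vertices $u$ of $|\Gamma|$, and are written $\Gamma_u$. The faces of a cover of $\Gamma$ are the components of the preimages of faces of $\Gamma$.

We call $\Gamma$ \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item every $\Gamma_u$ embeds in $\Gamma$, and
\item every nonempty family of pairwise intersecting subgraphs $\Gamma_u$ has nonempty connected intersection.
\end{enumerate}
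If $\Gamma$ is connected and good, then its pieces are induced subgraphs of $|\Gamma|$, and the cliques of $|\Gamma|$ correspond bijectively to the faces of $\Gamma$. In particular, each chamber lies in exactly one piece. We then regard $|\Gamma|$ as a piece, whose walls are the free walls of $\Gamma$.

\subsection{Good covers}
Orient the edges of $\Gamma$. If they are given values in a group $G$, let $\Gamma\times G$ be the cover in which an edge from $x$ to $y$ of value $g$ lifts to edges from $(x,g')$ to $(y,g'g)$. For a prime $q$, let $\Gamma^{[q]}$ be obtained by taking for $G$ the $\F_q$-vector space on the edges. For connected $\Gamma$, its components are copies of the mod $q$ homology cover.

\begin{proposition}\label{prop:good}
Let $\Gamma$ be a connected pattern and $q$ a prime. Then $\Gamma$ has a connected good cover whose degree is a power of $q$. If $\Gamma$ is good, so is $\Gamma^{[q]}$.
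\end{proposition}

The second step below establishes the path property of \cite{ABO}. We give a direct argument, because the order of the group matters to us.

\begin{proof}
We take three regular covers with $q$-groups in turn, passing to a component each time.

\smallskip
\emph{Step 1: $\Gamma^{[q]}$ satisfies \textup{(G1)}.} Otherwise some walk in a face $\Gamma_u$ has distinct ends, while its image in $\Gamma$ is zero as a chain mod $q$. The face is injective on edges, so the walk itself is zero as a chain. This is impossible, as its boundary is nonzero. Note that (G1) passes to covers.

\smallskip
\emph{Step 2: if $\Gamma$ satisfies \textup{(G1)}, it has a cover in which all nonempty intersections of faces of size $1$ are connected.} For a finite set $A$ we define a $q$-group $G_A$ generated by $A$. Put $G_\emptyset=1$. Otherwise let $G_A$ be the subgroup of
\[
\prod_{e\in A}\ \F_q[G_{A-e}]\rtimes G_{A-e}
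\]
generated by the letters $e'\in A$, where the $e$-coordinate of $e'$ is $(0,e')$ if $e'\ne e$, and $(1,1)$ if $e'=e$. The letters of $A-e$ generate a copy of $G_{A-e}$. Indeed, the $e$-coordinate of a word in these letters is its value in $G_{A-e}$, and by induction on $|A|$ its other coordinates are the coordinates of that value. Thus $G_B\le G_A$ for $B\subseteq A$, and deleting a letter from all words is a well-defined endomorphism of $G_A$.

Now let $A$ be the edge set of $\Gamma$. Let $p$ be a walk with edge set $B$ and value $g\in G_A$, and suppose that $g$ is also the value of a word omitting some $e\in B$. We claim that some walk with edges in $B-e$ has the same ends and value as $p$.

Deleting $e$ fixes $g$. Hence $g\in G_{B-e}$, and its $e$-coordinate in $G_B$ is $(0,g)$. Lift $p$ to the cover of the subgraph $B$ with group $G_{B-e}$, giving $e$ the value $1$. The first entry of the $e$-coordinate counts, with signs and mod $q$, the passages through each lift of $e$. So the chain of the lifted walk avoids these lifts. Its boundary is the difference of its ends, which are therefore joined by a walk avoiding the lifts of $e$. The projection of that walk proves the claim.

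Suppose that two nodes of $\Gamma\times G_A$ both lie in several faces of size $1$. Choose a walk between them whose projection has a minimal edge set. By the claim, the projection stays in each of the corresponding subgraphs $\Gamma_u$. So the walk stays in all the given faces.

\smallskip
\emph{Step 3: if $\Gamma$ satisfies \textup{(G1)} and all nonempty intersections $\Gamma_A=\bigcap_{u\in A}\Gamma_u$ are connected, then $\Gamma^{[q]}$ is good.} Here $A$ denotes a set of vertices of $|\Gamma|$. Call a component of the preimage of $\Gamma_A$ an $A$-component. Nodes $(x,g)$ and $(y,g')$ over $\Gamma_A$ lie in the same $A$-component if and only if the chain $g'-g$ is supported on $\Gamma_A$ and has boundary $y-x$. Hence a nonempty intersection of an $A$-component and a $B$-component is an $(A\cup B)$-component.

By induction on the size of the family, it remains to show that three pairwise intersecting components, for sets $A,B,C$, have a common node. Pick a node in each pairwise intersection, with $(x,g)$ in the first and third components and $(y,g+\alpha)$ in the first and second. The three differences of second coordinates sum to zero. So $\alpha=\xi+\eta$, with $\xi$ supported on $\Gamma_{A\cup C}$ and $\eta$ on $\Gamma_{A\cup B}$. The $0$-chain $x+\partial\xi=y-\partial\eta$ has coefficient sum $1$ and is supported on $\Gamma_{A\cup B\cup C}$. That graph is thus nonempty, hence connected. Transferring one of its chains from $\eta$ to $\xi$, we may assume that $x+\partial\xi$ is a single node $o$. Then $(o,g+\xi)$ lies in all three components.
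\end{proof}

\subsection{Sparse selections}\label{subsec:ray}
Let $F$ be a finite connected multigraph of minimum degree at least $2$. Start along any oriented edge, walk without backtracking until a node repeats, and then run round the resulting cycle forever. This walk lifts to a \emph{ray}, an infinite path with no repeated node, in the maximal abelian cover of $F$. It also does so in any $\Z$-cover in which no cycle of $F$ has value $0$.

\begin{lemma}\label{lem:select}
Let $\Gamma$ be a connected good pattern, $Y$ a set of nodes or a set of edges, and $\mathcal F$ a set of faces of minimum degree at least $2$. For every large prime $q$, the mod $q$ homology cover of $\Gamma$ has a set $Y'$ of pairwise non-adjacent lifts of members of $Y$, such that each face $F'$ lying over a face $F\in\mathcal F$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every member of $Y$ in $F$ has a lift in $F'\cap Y'$.
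\item If $F$ has a node of degree at least $3$, then $F'-Y'$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (ii), $F$ has first Betti number at least $2$, so its maximal abelian cover has one end. Deleting a node or an edge of this cover leaves no finite component, because of the rays above, and hence leaves it connected. For one lift of each member of $Y$ in $F$, fix detours joining its neighbours (or its ends) and avoiding it. Translate these to all lifts and reduce mod $q$. For large $q$ the detours still avoid the lift in question, and their lengths are bounded by some $\ell$ independent of $q$. So (ii) holds if the members of $Y'$ are more than $\ell+2$ apart.

For (i) we must pick one element from each of certain classes, namely the lifts in a given $F'$ of a given member of $Y$. Each class has at least $q$ elements, since $F$ has a cycle, and each lift belongs to boundedly many classes. Make the classes disjoint, and join elements at distance at most $\ell+2$. This graph has maximum degree $\Delta$ bounded independently of $q$. By Haxell's theorem \cite{Hax}, classes of size at least $2\Delta$ have an independent transversal.
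\end{proof}

\section{The inductive scheme}\label{sec:scheme}

\subsection{Standard pieces}\label{subsec:standard}
Put $k=r-1$ if $a_{n-1}\ge3$, and $k=r-2$ otherwise. A graph is \emph{solid} if each of its cliques lies in a chamber, and the spheres around all cliques of size less than $k$ are connected. This includes the empty clique.

At \emph{stage $s$}, where $0\le s\le r-2$, the degrees $a_s,\dots,a_{n-1}$ are fixed, and with them the $t_j$ for $j>s$. Cliques and faces of size at most $s$ are \emph{small}, and the others are \emph{large}. Every wall carries a nonnegative integer \emph{demand} on each of its large cliques, which is the number of chambers expected from beyond that wall. A piece is \emph{exact} if, for each large clique $\tau$, the number of chambers containing $\tau$ and the demands on $\tau$ add up to $t_{|\tau|}$. We only glue two walls if their demands on each $\tau$ add up to $t_{|\tau|}$.

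In a pattern of exact pieces, a face of size $j>s$ with $v$ nodes and $l$ edges therefore satisfies
\begin{equation}\label{eq:euler}
(\text{number of chambers})+(\text{demands of free walls})=(v-l)\,t_j.
\end{equation}
If the left side is positive, then the face is a tree and both sides equal $t_j$. If this holds for all large faces of a connected good pattern, its realisation is exact.

A \emph{model wall} is a graph $E$ with no chamber, whose maximal cliques have size at least $k$, together with an ordered $(s+1)$-clique and integers $0<\lambda(\tau)<t_{|\tau|}$ on its large cliques. A \emph{standard wall} is a wall with a sign and a given isomorphism from $E$. Its demands are $\lambda(\tau)$ if it is positive, and $t_{|\tau|}-\lambda(\tau)$ if it is negative. It \emph{carries} the image of the ordered clique, and its \emph{type} is the induced colouring of $E$. At the first stage $E$ will be complete, and we regard all isomorphisms as given. A wall then carries every ordering of its vertices, and its type is its set of colours.

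Standard walls are glued to standard walls of the same type and opposite sign. A \emph{standard piece} is an exact solid piece whose walls are standard. The realisation of a connected good pattern of standard pieces is standard. Indeed, along a face of size less than $k$, the spheres in adjacent pieces share a vertex.

\subsection{The induction hypothesis}
Let $\mathrm H(s)$ be the statement that, for some model wall, there are finitely many connected closed patterns $Z_i$ of standard pieces with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item Every small face of size less than $k$ has a node of degree at least $3$.
\item Given a face of size $s+1$, an ordering of its colours, and a colour $c$ not among them, some edge of the face carries that ordering and does not use $c$.
\item The vectors $\chi(Z_i)$ generate a group containing $D_{s+1}$.
\end{enumerate}
By (H2), every $(s+1)$-clique of a piece lies on a wall. It follows that every small clique lies on at least two walls: the $(s+1)$-cliques between it and a chamber cover that chamber, and no wall contains a chamber.

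\begin{lemma}\label{lem:start}
If $a_{n-1}\ge2$, then $\mathrm H(r-2)$ holds. If $a_{n-1}=1$ and $a_{n-2}\ge6$ is even, then $\mathrm H(r-3)$ holds.
\end{lemma}
\begin{proof}
Let $s$ be the stage in question and $m=t_{s+1}$. Then $t_j=1$ for $j>s+1$, and $m\ge3$ unless $a_{n-1}=2$. Take $E=K_{s+1}$ and $\lambda=1$. The group $D_{s+1}$ is generated by finitely many nonnegative vectors $x$, since it contains the constant vector $m$.

Given such an $x$, take $x(J)$ separate chambers with each colour set $J$, and divide their $(s+1)$-cliques of each colour set into classes of size $m$. In each class, make one clique into $m-1$ positive walls, make each other clique a negative wall, and glue them. The components of these patterns satisfy (H2) and (H3). If $m\ge3$, every small face passes through a chamber where it lies on $m-1$ coinciding walls and one further wall. If $m=2$, every clique of size less than $r-2$ lies on three walls of its chamber. This gives (H1).
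\end{proof}

\begin{proposition}\label{prop:step}
Let $s\ge1$, and suppose that $\mathrm H(s)$ holds. Then $\mathrm H(s-1)$ holds for every sufficiently large $a_{s-1}$ such that $(a_{s-1},\dots,a_{n-1})$ is admissible.
\end{proposition}

The proof runs until the end of \S\ref{sec:cycles}. We have $s<k$ except when $a_{n-1}=2$ and $s=r-2$, which we call the \emph{exceptional stage}. There we use the patterns of Lemma \ref{lem:start}. If $a_{n-1}=1$, that lemma already covers the step from $s=r-2$.

\subsection{Mixing the faces}
Fix one pattern $Z$ among the $Z_i$. Below, $R$ denotes an integer which is large compared with the pieces at hand and their colours. A \emph{recolouring} of $Z$ is given by an injection of its set of colours into $[R]$. To \emph{switch} two edges of the same type is to exchange their negative ends.

\begin{lemma}\label{lem:mix}
Let $\cP$ be a finite list of pieces coloured in $[R]$, including the pieces of all recolourings of $Z$. Suppose that every piece has a standard wall, that no small clique lies on exactly one standard wall, and that each type occurs equally often with both signs. Then there is a connected pattern, made of $d$ copies of each piece and gluing precisely the standard walls, in which every small face with an edge
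\begin{enumerate}[label=(\roman*)]
\item has no bridge, and
\item contains a copy of every clique of $\cP$ which has the same colours and lies on a standard wall.
\end{enumerate}
The number $d$ can be taken coprime to any given integer.
\end{lemma}
\begin{proof}
We ignore faces without edges, so that small faces have minimum degree at least $2$. Let $T\subseteq[R]$ with $|T|\le s$, and consider the types having a clique coloured by $T$. Declare two of them equivalent when they occur on walls through one $T$-coloured clique of a piece, and take the transitive closure. We claim that there is only one class.

Each of these types occurs on some face $F$ of $Z$, under a recolouring which gives $F$ the colours $T$. Let $c$ be a colour of $Z$ not on $F$. Inside a chamber, $F$ extends to an $(s+1)$-clique without $c$. So by (H2) some edge of $F$ omits $c$, and changing the recolouring at $c$ alone does not change the class. As $R$ is large, such changes connect all recolourings which agree on $F$. By (H2) again, $F$ has an edge carrying an ordered clique which begins with $T$ in increasing order. That edge can be recoloured to a type depending only on $T$, and the claim follows.

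Start with any gluing of the standard walls of $\cP$. We arrange (ii) for one set $T$ at a time, treating $T=\emptyset$ last. By the claim, the faces coloured $T$ are the nodes of a tree in which adjacent faces contain edges of a common type. Fix such a pair of edges for each adjacency.

Give the edges of the current pattern distinct powers of $2$ as values, with sum $L$, and pass to the $\Z/q$-cover for a large prime $q$. Every cycle in a face has nonzero value, so each small face has connected preimage. This preimage has no bridge, because both sides of a bridge of the face contain cycles. Lift the chosen edges to sheets more than $10L$ apart, and switch the pairs. Switching edges of two disjoint connected bridgeless graphs gives a connected bridgeless graph. So a single face coloured $T$ remains.

Let $F$ be a face which satisfied (ii) before this operation. Cut the switched edges in its preimage. From either end of a cut edge, the ray of \S\ref{subsec:ray} leads, without crossing any cut, to a sheet at distance between $3L$ and $4L$. There a spanning tree of $F$ lifts without meeting a cut. So every component contains a copy of each node of $F$, and (ii) persists.

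The step $T=\emptyset$ makes the pattern connected. One more cyclic cover of the same kind gives (i). The number $d$ is a product of primes which we may choose as large as we wish.
\end{proof}

By (H1) and (ii), each of these faces of size less than $k$ has a node of degree at least $3$. Both parts of Lemma \ref{lem:select} therefore apply to them in any connected good cover.

\section{Caps}\label{sec:caps}

Throughout this section $1\le s<k$.

\subsection{Caps and sockets}
A \emph{cap} is a standard piece $C$ with an induced subgraph $V$, its \emph{mouth}, whose walls are divided into \emph{inner} walls, contained in $V$, and \emph{outer} walls, so that:
\begin{enumerate}[label=(C\arabic*)]
\item every clique of $V$ lies on an inner wall, and every large one on exactly one;
\item an $s$-clique lies on an outer wall if and only if it is not contained in $V$;
\item each of the two classes has equally many walls of both signs, and no small clique lies on exactly one wall of the class.
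\end{enumerate}
For a large clique $\tau$ of $V$, let $\mu(\tau)$ be the demand of its inner wall. By (C2), $\tau$ lies on no outer wall, so it lies in $t_{|\tau|}-\mu(\tau)$ chambers of $C$.

\begin{lemma}\label{lem:cap}
There is a cap.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:mix} to the recolourings of $Z$, take a connected good cover, and apply Lemma \ref{lem:select} to all edges and all small faces. We obtain a good closed pattern $\Gamma$ and a set of edges $Y'$. Pick $e\in Y'$, with wall $W\subseteq|\Gamma|$. For every $s$-clique $\rho\not\subseteq W$ of $|\Gamma|$, pick an edge $e_\rho\in Y'$ of its face whose colours outside $\rho$ do not occur on $W$. The wall of $e_\rho$ then has fewer than $s$ vertices in $W$.

Delete $e$ and all the $e_\rho$, freeing their walls. All small faces stay connected. Let $C$ be the realisation of a connected good cover of the resulting pattern. It is a standard piece and maps to $|\Gamma|$. Let $V$ be the preimage of $W$, and call a wall inner if it comes from $e$.

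A small clique lying on a lift of one end of a deleted edge also lies on a lift of the other end, since its face stayed connected. This gives (C3). A clique of $V$ projects to a clique of $W$, whose face contains $e$ because $\Gamma$ is good. If it is small, it therefore lies on inner walls. If it is large, that face is a tree containing no $e_\rho$. Deleting $e$ splits it into two trees, each with one free wall, and these lift isomorphically. This gives (C1), and (C2) follows from the choice of the $e_\rho$.
\end{proof}

Two further exact pieces are associated with a cap. The \emph{plug} is $C$ with its inner walls replaced by the single wall $V$, of demand $\mu$, still called the mouth. The \emph{socket} is the graph $V$ with the inner walls of $C$ and one additional wall, its \emph{hole}, which is all of $V$ and has demand $t_{|\tau|}-\mu(\tau)>0$. Mouths and holes do not count as standard walls.

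If we colour a plug or a socket injectively in all possible ways, each of its standard walls takes every type equally often. By (C3), these coloured pieces may be included in a list $\cP$ for Lemma \ref{lem:mix}.

\subsection{Bulks}
Let $\cP$ be such a list, consisting of standard pieces, sockets and possibly plugs. Take a connected good cover of the pattern given by Lemma \ref{lem:mix}. Apply Lemma \ref{lem:select} to all its sockets and all small faces through them. We call the realisation $P$ of the resulting pattern a \emph{bulk}, and we call the holes of the sockets in $Y'$ \emph{selected}. The walls of $P$ are its holes and mouths.

\begin{lemma}\label{lem:bulk}
A bulk $P$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is exact, and $\chi(P)=d\,\chi(\cP)$, where $d$ can be made coprime to any given integer.
\item Let $\rho$ be an $s$-clique of $P$ in no mouth. For each socket of $\cP$ having a clique with the colours of $\rho$, some selected copy of that socket contains $\rho$.
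\item Let $G\supseteq P$ be a graph in which every unselected hole lies in a solid subgraph. Then every clique $\rho$ of $P$ lies in a chamber of $G$. If $|\rho|<k$, then $\Sph_P(\rho)$ lies in one component of $\Sph_G(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every large face meets a chamber or a hole, so $P$ is exact by \eqref{eq:euler}. All the primes involved can be chosen large, which gives (a). An $s$-clique in no mouth lies on a glued wall, so (b) follows from Lemmas \ref{lem:mix}(ii) and \ref{lem:select}(i).

For (c), note that every clique of a socket lies on a glued wall, and that selected sockets are not adjacent. Hence every clique of $P$ lies in a piece other than a selected socket, and so in a solid subgraph of $G$. This applies to $\rho$, and also to $\rho\cup\{u\}$ for each $u\in\Sph_P(\rho)$.

Let $|\rho|<k$. Its face remains connected when the selected sockets are deleted. For small $\rho$ this is Lemma \ref{lem:select}(ii), and for large $\rho$ the sockets are leaves of the face by (C1). The sphere around $\rho$ in each remaining piece lies in one component of $\Sph_G(\rho)$, and the spheres in adjacent pieces share a vertex.
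\end{proof}

\subsection{A cap with two pages}

\begin{proposition}\label{prop:pages}
There is a cap $K$ whose mouth $\Omega$ is the union of two graphs $V_1,V_2$ which intersect in a single $s$-clique $\sigma$, and whose maximal cliques have size at least $k$.
\end{proposition}

We call $V_1,V_2$ the \emph{pages} of $\Omega$, and $\sigma$ its \emph{spine}.

\begin{proof}
Let $(C,V)$ be a cap. Let $\cP$ consist of the recolourings of $Z$ and all injective colourings of the socket. In the pattern of Lemma \ref{lem:mix}, take a socket $z$ and a face $F$ of size $s$ through it. Then $F$ has an edge $e$ which shares with $z$ only the colours of $F$. Pass to the double cover in which $e$ alone changes sheets. As $e$ is not a bridge of $F$, the preimage of $F$ is connected.

Form a bulk $P$ from a good cover of this double cover, and let $\sigma$ be a clique of $P$ over $F$. By Lemma \ref{lem:select}(i), $\sigma$ lies in selected holes $V_1,V_2$ over the two lifts of $z$. Suppose that $u_1\in V_1\setminus\sigma$ and $u_2\in V_2\setminus\sigma$ were equal or adjacent. Then their faces would meet, giving a walk between the two sockets which avoids all lifts of $e$. Such a walk cannot change sheets. So $V_1\cap V_2=\sigma$, and $\Omega=V_1\cup V_2$ is induced.

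For each $s$-clique $\rho\not\subseteq\Omega$ of $P$, use Lemma \ref{lem:bulk}(b) to pick a selected hole $V_\rho\supseteq\rho$ whose other colours do not occur on $\Omega$. It contains no $s$-clique of $\Omega$. Now forget the colours. Obtain $K$ from $P$ by attaching a new copy of $C$, along its mouth, to every hole except $V_1$, $V_2$ and the $V_\rho$. Every clique of $K$ lies in $P$ or in one of these copies. So $K$ is solid, by Lemma \ref{lem:bulk}(c) and (C1).

Replace each remaining hole by its copies of the inner walls of $C$, with their signs reversed. By (C1) this leaves all demands unchanged, so $K$ is standard. Call the walls coming from $V_1$ and $V_2$ inner. The outer walls are those coming from the $V_\rho$ and the outer walls of the copies of $C$. None of them contains an $s$-clique of $\Omega$, and together they contain all other $s$-cliques. Conditions (C1) and (C3) are inherited from $C$.
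\end{proof}

\section{Prescribing the next degree}\label{sec:merge}

We now prove Proposition \ref{prop:step} for $s<k$. Let $K$ and $\Omega$ be as in Proposition \ref{prop:pages}. For an $s$-clique $\rho$ of $\Omega$, let $h(\rho)>0$ be the number of chambers of $K$ containing it. We transport $h$ to every hole and every mouth.

\subsection{Weights}
Let $\cP_0$ consist of the recolourings of $Z$, together with one plug and one socket for each injective colouring of $K$ in $[R]$. Obtain $\cP_i$ by adding the pieces of $Z_i$. For each of these lists choose two bulks with coprime multipliers $d$. Let $\cB$ be the family of their images under all permutations of $[R]$. Since $\chi(\cP_i)-\chi(\cP_0)=\chi(Z_i)$, the vectors $\chi(P)$ with $P\in\cB$ generate a group containing $D_{s+1}$.

Each $P\in\cB$ has equally many holes and mouths with any given colouring of $\Omega$. By (C2), an $s$-clique $\rho$ in a mouth lies on no other wall of $P$, and in exactly $h(\rho)$ chambers. Call the other $s$-cliques \emph{ordinary}. The \emph{weight} $w(\rho)>0$ of an ordinary clique is the number of chambers of $P$ containing it, plus the sum of its $h$-values in all the holes containing it. As holes and mouths are equinumerous,
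\begin{equation}\label{eq:weights}
\sum_{\rho\text{ ordinary, coloured }S}w(\rho)=\deg_{\chi(P)}(S)\qquad(|S|=s).
\end{equation}

Let $\cW$ be the finite set of weights occurring in $\cB$. For $w\in\cW$, let $c_w>0$ be the total number of ordinary cliques in $\cB$ with weight $w$ and colours $S$. By symmetry this does not depend on $S$. Nothing so far depends on $a_{s-1}$.

\subsection{Batches}
Now let $a_{s-1}$ be large, with $(a_{s-1},\dots,a_{n-1})$ admissible, and write $t=t_s$. In a collection of copies of members of $\cB$, a \emph{batch} is a set of ordinary cliques with the same colours and total weight $t$.

\begin{lemma}\label{lem:batch}
There are finitely many such collections, in each of which the ordinary cliques can be partitioned into batches, and whose chamber vectors generate a group containing $D_s$.
\end{lemma}
\begin{proof}
By \eqref{eq:weights} and Lemma \ref{lem:lattice}, $\gcd\cW$ divides $t$. Let $M$ be the finite set of vectors $\gamma\in\Z_{\ge0}^{\cW}$ with $\sum w\gamma_w=t$. As $t$ is large, some $\gamma\in M$ has all entries large. It stays in $M$ when we add any member of a fixed basis of $\{z:\sum wz_w=0\}$. So $M$ generates the lattice $\Lambda=\{z\in\Z^{\cW}:t\mid\sum wz_w\}$.

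For each $w$, there is also a member of $M$ whose entries away from $w$ are bounded independently of $t$. Hence for large $t$ the vector $c=(c_w)$ is interior to the cone spanned by $M$. It is therefore a combination of all members of $M$ with positive rational coefficients. Consequently, for any $z\in\Lambda$, the vector $z+Qc$ is a sum of members of $M$ whenever $Q$ is sufficiently large and divisible.

Let $x$ run through a basis of $D_s$, and write $x=\sum y_P\chi(P)$ with $y_P\in\Z$. For each $S$, count the ordinary cliques coloured $S$ by weight, with multiplicities $y_P$. By \eqref{eq:weights}, this gives a vector in $\Lambda$. So for suitable $Q$, the collections with multiplicities $y_P+Q$ and with multiplicities $Q$ can both be partitioned into batches. Their chamber vectors differ by $x$.
\end{proof}

\subsection{Merging a batch}\label{subsec:hub}
We pass to stage $s-1$, where $s$-cliques are large. The new model wall is $\Omega$, with an ordering of its spine. Its demands are $\mu$ on cliques of size greater than $s$, and $t-h$ on $s$-cliques. Mouths are the positive walls. Holes are the negative walls, so they demand $h$ on $s$-cliques.

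For each $s$-set $S\subseteq[R]$, fix an injective colouring $\varphi_S$ of $\Omega$ giving the spine the colours $S$. Take a collection from Lemma \ref{lem:batch}, and a batch $\rho_1,\dots,\rho_m$ coloured $S$. By Lemma \ref{lem:bulk}(b), each $\rho_i$ is the spine of a selected hole coloured by $\varphi_S$. \emph{Designate} one such hole for each $i$, and change its demand on the spine from $h(\sigma)$ to $t-w(\rho_i)+h(\sigma)$. When this has been done for all batches, the bulks are exact at stage $s-1$.

The \emph{hub} of the batch consists of copies $V_1^i,V_2^i$ of the pages, for $i\in\Z/m$, coloured by $\varphi_S$ and amalgamated along $\sigma$. It has $2m$ walls:
\begin{itemize}
\item $V_1^i\cup V_2^i$, with demands complementary to those of the designated hole of $\rho_i$;
\item $V_2^i\cup V_1^{i+1}$, with the demands of an undesignated hole.
\end{itemize}
The demands on $\sigma$ add up to $\sum_i(w(\rho_i)-h(\sigma))+mh(\sigma)=t$. Every other large clique lies in one page, hence on two walls with complementary demands. So the hub is exact.

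Form a pattern $\Theta$ from the bulks and hubs as follows. Glue the designated holes to the hubs. Glue the remaining hub walls, and all unselected holes, to distinct mouths with the same colourings. The free walls of $\Theta$ are the undesignated selected holes and, for each colouring, equally many mouths.

\subsection{Proof of Proposition \ref{prop:step} for $s<k$}
Let $q\in\{2,3\}$. By Proposition \ref{prop:good}, $\Theta$ has a good cover of degree a power of $q$, possibly disconnected. Let $B$ be the realisation of a component. Every face of $\Theta$ with an edge meets a mouth, and hence a chamber. So $B$ is exact by \eqref{eq:euler}.

In $B$, every unselected hole is the mouth of a copy of the solid graph $K$. Thus Lemma \ref{lem:bulk}(c) applies to each bulk in $B$. Every clique of a hub lies in a neighbouring bulk. Moreover, if $|\rho|<k$, the bulks containing $\rho$ are linked by common pages containing $\rho$, either directly or round a hub, and each such page meets $\Sph_B(\rho)$. It follows that $B$ is solid, hence standard.

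Glue the free holes of these new pieces to their free mouths, respecting colourings. Do this for both primes and all collections, and take the components as the new patterns $Z_i$. Then (H3) follows from Lemma \ref{lem:batch}, because the two degrees are coprime.

Every face of size $s$ in the new patterns contains an ordinary clique $\rho$ of some bulk. By Lemma \ref{lem:bulk}(b), $\rho$ is the spine of a selected hole for every injective colouring of $\Omega$ in $[R]$ which gives the spine the colours of $\rho$. Only one of these holes is designated, and the others give edges of the new pattern. As $R$ is large, this proves (H2). It also proves (H1), since each smaller clique lies in an $s$-clique. \qed

\section{When the last spheres are cycles}\label{sec:cycles}

Let $a_{n-1}=2$. At the exceptional stage $s=r-2$, the faces of size $s$ are cycles, and deleting several edges disconnects them. We therefore replace \S\ref{sec:caps} by an explicit construction.

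\subsection{An explicit cap and two sockets}
Call the $(r-1)$-cliques \emph{panels}. Standard walls are panels with demand $1$, whatever their sign. Each family of walls below has even size, and we divide it equally between the signs.

Let $V_1,V_2$ be complete $(r-1)$-partite graphs with parts of size $2$, and amalgamate them along an $s$-clique $\sigma$ to form $\Omega$. Write $\Sph_{V_i}(\sigma)=\{u_i,u_i'\}$. Every $s$-clique $\rho\ne\sigma$ lies in one pair of panels. Divide the four panels containing $\sigma$ into the pairs given by $\{u_1,u_2'\}$ and $\{u_1',u_2\}$.

To obtain $K$, first add a vertex $z_\pi$ adjacent to all of $\pi$, for each panel $\pi$ of $\Omega$. Then, for each of the above pairs $\{\pi,\pi'\}$, add a vertex $y$ adjacent to $z_\pi$, $z_{\pi'}$ and all of $\pi\cap\pi'$. The inner walls are the panels of $\Omega$. The outer walls are the panels containing both a vertex $z$ and a vertex $y$.

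In $K$, the sphere around $\sigma$ consists of two paths, from $u_1$ to $u_2'$ and from $u_1'$ to $u_2$. The sphere around any other $s$-clique of $\Omega$ is a single path. The remaining $s$-cliques contain a vertex $z$, a vertex $y$, or both. Their spheres are paths of length $3$, $2$ and $1$ respectively, and they lie on exactly two outer walls, given by the ends of the path. Spheres around cliques of size less than $s$ are connected in $\Omega$, and each added vertex preserves this property. So $K$ is a cap as in Proposition \ref{prop:pages}.

We use two sockets. Obtain $L_1$ from $\Omega$ by adding a vertex $y$ adjacent to $\sigma\cup\{u_2,u_2'\}$, and $L_2$ by adding a vertex $y$ adjacent to $\sigma\cup\{u_1,u_2\}$. In both, the hole is $\Omega$, with demand $1$ on each panel. The standard walls are the panels in no chamber, and the panels containing $y$ other than $\sigma\cup\{y\}$.

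Both sockets are exact, and their spheres around cliques of size less than $s$ are connected. Every $s$-clique lies on exactly two standard walls. When $K$ is attached to the hole, its sphere becomes a single path between these two walls. The proof of Lemma \ref{lem:bulk} applies to these sockets, since their cliques on no standard wall already lie in chambers.

Now carry out \S\ref{sec:merge} with two changes. For each colouring of $K$, include both sockets and two plugs. In each batch, designate the hole of an $L_1$ for $\rho_1$, and holes of copies of $L_2$ for $\rho_2,\dots,\rho_m$. This completes the proof of Proposition \ref{prop:step}.

\subsection{Connectivity of the cycles}

\begin{lemma}\label{lem:cycle}
Let $a_{n-1}=2$, and glue pieces constructed at a stage $s\le r-3$ along standard walls, disregarding colours. Along every face of size $r-2$ with no free wall, the spheres fit together into a single cycle.
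\end{lemma}
\begin{proof}
Consider first the pieces produced by the exceptional stage. In the pattern defining a bulk, the face of an ordinary clique $\rho$ is a cycle. If a copy of $K$ is attached to every hole, each node of this face contributes a path, so the sphere around $\rho$ is one cycle. Removing $K$ from the designated hole leaves two paths. For $L_2$ they join $u_1$ to $u_2$ and $u_1'$ to $u_2'$. For $L_1$ they join $u_1$ to $u_1'$ and $u_2$ to $u_2'$.

A face with no free wall consists of one batch, its hub, and cliques in mouths. Each hole through $\rho_i$, other than the one designated for $\rho_i$, is filled at $\rho_i$ exactly as by a copy of $K$. Round the hub, every copy of $K$ and every $\rho_i$ with $i\ge2$ carries two strands from one page to the next, while $\rho_1$ joins the two strands on each of its sides. The result is one cycle.

At later stages, cliques of size $r-2$ are large. The new pieces are assembled from those of the previous stage, sockets and hubs. In a socket or hub, such a clique lies on exactly two walls, and by (C1) its sphere is its sphere in a single standard wall. These pieces therefore only relay one standard wall to another of opposite sign. So each face with no free wall unfolds into such a face of the previous stage, and the lemma follows by induction.
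\end{proof}

\section{From patterns to expanders}\label{sec:end}

\subsection{Proof of Theorem \ref{thm:main}}
Apply Lemma \ref{lem:start}, and then Proposition \ref{prop:step} repeatedly. The threshold for $a_{s-1}$ depends on $(a_s,\dots,a_{n-1})$. Only finitely many decreasing sequences start with a given $a_s$, so one function $f$, with $f(a)\ge a+5$, serves for all stages. Thus $\mathrm H(0)$ holds under \eqref{eq:growth}. From now on we forget the colours.

Let $\Gamma$ be any connected closed pattern made of the pieces of stage $0$. By \eqref{eq:euler}, each face of size $j\ge1$ is a tree with $t_j$ chambers. In particular, each $\Gamma_u$ has at most $t_1$ nodes. If $\Gamma$ has girth greater than $3t_1$, these trees embed, and the union of any three pairwise intersecting ones is a tree. The Helly property of subtrees then gives (G2), by induction on the size of the family. So $\Gamma$ is good, and $|\Gamma|$ is solid and $\ba$-regular. With Lemma \ref{lem:cycle}, this gives all the connectivity asserted. By \S\ref{subsec:count}, it remains to find such a $\Gamma$ with exactly $t_0$ chambers whose realisation is an expander.

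Iterated mod $2$ and mod $3$ homology covers give each $Z_i$ two connected covers of coprime degrees and girth greater than $3t_1$. List all these as $\Gamma_1,\dots,\Gamma_l$, with $c_1,\dots,c_l$ chambers. By (H3) and Lemma \ref{lem:lattice}, $\gcd(c_1,\dots,c_l)$ divides $t_0$. So
\[
t_0=mc_1+\sum_{i\ge2}m_ic_i,\qquad 0\le m_i<c_1,
\]
where $m\to\infty$ with $N$.

Each $\Gamma_i$ has minimum degree at least $2$ and, by (H1), first Betti number at least $2$. By Friedman's theorem \cite{Fri}, there is $\delta>0$ such that for every large $m$ some two permutations of $[m]$ define a $4$-regular $\delta$-expander. Place these permutations on two edges outside a spanning tree of $\Gamma_1$, and the identity on all other edges. This defines an $m$-fold cover of $\Gamma_1$. Attach $m_i$ copies of $\Gamma_i$ for each $i\ge2$, one at a time, by switching an existing edge with an edge of the new copy which is not a bridge. The result $\Gamma$ is connected, has girth greater than $3t_1$, and has $t_0$ chambers.

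The pieces are connected and of bounded size, the faces $\Gamma_u$ are bounded, and only boundedly many switches were made. Hence $X=|\Gamma|$ is quasi-isometric to the $4$-regular graph above, with constants independent of $N$. Such quasi-isometries preserve expansion for families of bounded degree \cite[\S4.4]{CLST}. So $X$ is an $\epsilon$-expander, with $\epsilon$ depending only on $\ba$. \qed

\subsection{Open problems}
Problems A and B of \cite{CLST} are not resolved here outside the range \eqref{eq:growth}. Two further questions arise from the proof.

\medskip\noindent
\textbf{Problem 1:} For fixed $n$, can $f$ be taken to be a polynomial?

\medskip\noindent
\textbf{Problem 2:} Can the graphs in Theorem \ref{thm:main} be chosen so that all their connected spheres have a normalised spectral gap bounded below in terms of $n$ alone, when $a_{n-1}\ge3$?

\begin{thebibliography}{CLST22}

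\bibitem[ABO22]{ABO}
K.~Auinger, J.~Bitterlich and M.~Otto.
Finite approximation of free groups I: the $F$-inverse cover problem.
arXiv:2208.03273.

\bibitem[CLP20]{CLP}
M.~Chapman, N.~Linial and Y.~Peled.
Expander graphs -- both local and global.
\emph{Combinatorica}, 40:473--509, 2020.

\bibitem[Con80]{Con}
M.~Conder.
Generators for alternating and symmetric groups.
\emph{J. London Math. Soc. (2)}, 22:75--86, 1980.

\bibitem[CLST20]{CLST}
M.~Conder, A.~Lubotzky, J.~Schillewaert and F.~Thilmany.
Constructing highly regular expanders from hyperbolic Coxeter groups.
arXiv:2009.08548.

\bibitem[FI20]{FI}
E.~Friedgut and Y.~Iluz.
Hyper-regular graphs and high dimensional expanders.
arXiv:2010.03829.

\bibitem[Fri08]{Fri}
J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

\bibitem[GJ73]{GJ}
J.~E.~Graver and W.~B.~Jurkat.
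The module structure of integral designs.
\emph{J. Combin. Theory Ser. A}, 15:75--90, 1973.

\bibitem[Hax01]{Hax}
P.~E.~Haxell.
A note on vertex list colouring.
\emph{Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem[HO03]{HO}
I.~Hodkinson and M.~Otto.
Finite conformal hypergraph covers and Gaifman cliques in finite structures.
\emph{Bull. Symbolic Logic}, 9:387--405, 2003.

\bibitem[Kee14]{Kee}
P.~Keevash.
The existence of designs.
arXiv:1401.3665.

\bibitem[Ott17]{Otto}
M.~Otto.
Amalgamation and symmetry: from local to global consistency in the finite.
arXiv:1709.00031.

\bibitem[Wil73]{Wil}
R.~M.~Wilson.
The necessary conditions for $t$-designs are sufficient for something.
\emph{Utilitas Math.}, 4:207--215, 1973.

\bibitem[Zel00]{Zel}
B.~Zelinka.
Locally regular graphs.
\emph{Math. Bohem.}, 125:481--484, 2000.

\end{thebibliography}

\end{document}
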